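\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\supp}[1]{{\sup_{#1}}^{+}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Spherical ergodic theorems for non-commuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L51, 37A30; Secondary 42B25, 47A35, 11P55}
\keywords{Discrete spherical averages, Dunford--Schwartz operators, Noncommutative maximal inequalities, The circle method, Bilateral almost uniform convergence}
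\maketitle

\section*{\textbf{Abstract}}
We show that the discrete spherical maximal theorem of Magyar, Stein and Wainger and the pointwise ergodic theorem of Magyar do not require the transformations to commute. For arbitrary Dunford--Schwartz operators $T_1,\dots,T_d$ on a measure space, $d\ge5$, the spherical averages of $T_1^{|m_1|}\cdots T_d^{|m_d|}$ satisfy the maximal inequality in the sharp range $p>\frac d{d-2}$. On a semifinite von Neumann algebra we obtain this range for commuting operators, and the range $p>\frac{d+1}{d-3}$, $d\ge8$, for arbitrary ones. With no ergodicity assumption, the averages are bilaterally almost uniformly asymptotic to an operator-valued singular series. For continuous spheres we prove the sharp theorem for arbitrary semigroups on arbitrary semifinite algebras.

\section{\textbf{Introduction}}
Dunford \cite{Dun} and Zygmund \cite{Zyg} observed in 1951 that ergodic averages over rectangles converge almost everywhere on $L_p$, $p>1$, even when the transformations do not commute. The reason is that such an average is a product of one-parameter averages. The polynomial version of their theorem \cite{KLMP} also concerns products of this kind. Spheres are not product sets, and their ergodic theory has relied on commutativity, through Calder\'on's transference principle and the Fourier transform.

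Let $r_d(n)$ be the number of $m\in\Z^d$ with $|m|^2=n$. Magyar, Stein and Wainger \cite{MSW} proved that the maximal function over these lattice spheres is bounded on $\ell_p(\Z^d)$, $p<\infty$, exactly when $d\ge5$ and $p>\frac d{d-2}$. For the endpoint see Ionescu \cite{Ion} and Lai and Liu \cite{LL}. Magyar \cite{Mag} proved a pointwise ergodic theorem for strongly ergodic actions of $\Z^d$, that is, actions whose restriction to every $q\Z^d$ is ergodic. The continuous counterparts are due to Stein \cite{Ste} and Jones \cite{Jon}.

On von Neumann algebras, Junge and Xu \cite{JX} proved the maximal ergodic theorem for Dunford--Schwartz operators, together with its Dunford--Zygmund form. Hong \cite{Hong} treated continuous spheres for actions of $\R^d$. Chen, Hong and Li \cite{CHL} extended the theorems of \cite{MSW,Mag} to commuting trace-preserving automorphisms, and their paper is our starting point. See \cite{HLRW,HW} for averages along polynomials and primes.

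Here we drop commutativity, invertibility and ergodicity. Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. A \emph{Dunford--Schwartz operator} is a positive linear map $T$ on $\M$ with $T1\le1$ and $\tau\circ T\le\tau$. Given such operators $T_1,\dots,T_d$, put
\[
 M_n^Tx=\frac1{r_d(n)}\sum_{m\in\Z^d,\ |m|^2=n}T_1^{|m_1|}T_2^{|m_2|}\cdots T_d^{|m_d|}x,\qquad n\ge1 .
\]
If $\gamma_1,\dots,\gamma_d$ are trace-preserving automorphisms, the average of $\gamma_1^{m_1}\cdots\gamma_d^{m_d}$ over $|m|^2=n$ is the mean of the $2^d$ operators $M_n^T$ with $T_i=\gamma_i^{\pm1}$. So our results cover these averages too, whatever group the $\gamma_i$ generate. The maximal norm below is recalled in Section \ref{sec:max}.

\begin{theorem}\label{thm:max}
Let $T_1,\dots,T_d$ be Dunford--Schwartz operators on $\M$. The inequality
\[
 \big\|\supp{n\ge1}M_n^Tx\big\|_p\le C_{p,d}\|x\|_p,\qquad x\in L_p(\M),
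\]
holds in each of the following cases.
\begin{itemize}
\item[(i)] $\M$ is commutative, $d\ge5$ and $\frac d{d-2}<p\le\infty$.
\item[(ii)] The $T_i$ commute, $d\ge5$ and $\frac d{d-2}<p\le\infty$.
\item[(iii)] $d\ge8$ and $\frac{d+1}{d-3}<p\le\infty$.
\end{itemize}
\end{theorem}

The ranges in (i) and (ii) are optimal, already for the shifts on $\Z^d$. To our knowledge, (i) is new even for invertible measure-preserving transformations. Case (ii) contains \cite[Theorem 1.1]{CHL}.

Our second result identifies the asymptotic behaviour of $M_n^T$ in every system. Write $e(t)=e^{2\pi it}$. For $\theta\in\mathbb Q/\Z$ the mean ergodic theorem provides the strong limits
\[
 G_i(\theta)=\lim_{N\to\infty}\frac1N\sum_{m=0}^{N-1}e(\theta m^2)T_i^m
\]
on $L_2(\M)$. Thus $F_i=G_i(0)$ is the projection onto the fixed points of $T_i$. We will see that $\|G_i(a/q)\|\le\sqrt{2/q}$ when $(a,q)=1$. For $d\ge5$ we may therefore define
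\[
 \Sg^T(n)=\sum_{\theta\in\mathbb Q/\Z}e(-n\theta)\,G_1(\theta)\cdots G_d(\theta),\qquad E_n=\frac{\Sg^T(n)}{\Sg(n)} .
\]
Here $\Sg(n)=\sum_\theta e(-n\theta)g(\theta)^d$ is the classical singular series, and $g(a/q)=\frac1q\sum_{k<q}e(ak^2/q)$. We abbreviate bilateral almost uniform convergence to b.a.u. For commutative $\M$ it implies almost everywhere convergence.

\begin{theorem}\label{thm:conv}
In each case of Theorem \ref{thm:max}, the operators $E_n$ extend to Dunford--Schwartz operators. If $p<\infty$ and $x\in L_p(\M)$, then
\[
 M_n^Tx-E_nx\longrightarrow0\qquad\text{b.a.u.\ and in }L_p(\M)\quad(n\to\infty).
\]
\end{theorem}

\begin{corollary}\label{cor:conv}
In the setting of Theorem \ref{thm:conv}, $M_n^Tx$ converges b.a.u.\ for every $x\in L_p(\M)$ if and only if
\begin{equation}\label{eq:crit}
 G_1(\theta)\cdots G_d(\theta)=g(\theta)^dF_1\cdots F_d\qquad\text{for all }\theta\in\mathbb Q/\Z .
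\end{equation}
The limit is then $F_1\cdots F_dx$. Condition \eqref{eq:crit} holds if no $T_i$ has a root of unity other than $1$ as an eigenvalue on $L_2(\M)$. It also holds if $\tau(1)=1$ and the $T_i$ are commuting trace-preserving automorphisms that act strongly ergodically.
\end{corollary}

The last assertion recovers the spherical ergodic theorem of \cite{Mag} and \cite[Theorem 1.2]{CHL}. For continuous spheres we obtain the sharp range with no commutativity of either kind. Let $\sigma$ be the normalized surface measure on $\mathbb S^{d-1}$.

\begin{theorem}\label{thm:cont}
Let $d\ge3$ and $\frac d{d-1}<p<\infty$. Let $(T_i(u))_{u\ge0}$, $1\le i\le d$, be semigroups of Dunford--Schwartz operators on $\M$, strongly continuous on $L_2(\M)$, with mean ergodic projections $F_i$. Put
\[
 N_\lambda x=\int_{\mathbb S^{d-1}}T_1(\lambda|u_1|)\cdots T_d(\lambda|u_d|)x\,d\sigma(u).
\]
Then $\|\supp{\lambda>0}N_\lambda x\|_p\le C_{p,d}\|x\|_p$, and $N_\lambda x\to F_1\cdots F_dx$ b.a.u.\ as $\lambda\to\infty$, for all $x\in L_p(\M)$.
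\end{theorem}

No general transference principle can deduce these theorems from the commuting case. In Section \ref{sec:ex} we show that Theorem \ref{thm:max}(i) fails for every $p\le2$ if $|m|^2$ is replaced by a certain integrally equivalent form. For commuting automorphisms such a change of basis has no effect.

The proof starts, as in \cite{MSW}, from the circle method with a Gaussian weight. The generating function of the sphere is an ordered product of $d$ theta operators, one for each $T_i$, and this is enough to treat a single dyadic scale. The difficulty is the supremum over scales. Near a fraction $a/q$ and at scale $2^j$, the product resembles
\[
 B_1P_{1,j}\,B_2P_{2,j}\cdots B_dP_{d,j},
\]
where $P_{i,j}$ is an ergodic average of $T_i^q$ and $B_i$ is a Gauss sum in $T_i$. Each $B_i$ has $L_2$ norm $O(q^{-1/2})$, but an $L_2$ bound gives no control of a maximal norm. In the commuting case all the $B_i$ can be moved next to $x$, and in general they cannot.

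We therefore work in a space of sequences indexed by $j$, which embeds in the maximal space and is stable under multiplication by $(P_{i,j})_j$. On this space each $B_i$ is still small, so the gains multiply. The space is a real interpolation space between sequences of bounded variation and bounded sequences. This idea comes from the work of Pisier and Xu \cite{PX} and of Mirek, Stein and Zorin-Kranich \cite{MSZ} on L\'epingle's inequality. The logarithmic estimate in Lemma \ref{lem:gauss} is in the spirit of Bourgain's multi-frequency lemma \cite{Bou}.

\begin{remark}
{\rm We do not know whether $d\ge5$ and $p>\frac d{d-2}$ suffice when neither $\M$ nor the family $(T_i)$ is commutative. The only loss in case (iii) is in Lemma \ref{lem:gauss}, where we obtain $q^{-1/4}$ in place of $q^{-1/2}\log(2q)$.}
\end{remark}

The paper is organized as follows. Section \ref{sec:pre} collects background. Section \ref{sec:paths} constructs the sequence space, and Section \ref{sec:theta} estimates the theta operators on it. Theorem \ref{thm:max} is proved in Section \ref{sec:proofmax}, Theorem \ref{thm:conv} and Corollary \ref{cor:conv} in Section \ref{sec:conv}, and Theorem \ref{thm:cont} in Section \ref{sec:cont}. Section \ref{sec:ex} contains the counterexample. Constants $C$ may depend on $d$, on the exponents and on $\varepsilon$, but not on $\M$ or the operators. We write $p'=p/(p-1)$.

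\section{\textbf{Preliminaries}}\label{sec:pre}

\subsection{Maximal norms and b.a.u.\ convergence}\label{sec:max}
We write $L_p=L_p(\M)$ and $\ip xy=\tau(xy^*)$. For a family $(x_\alpha)$ in $L_p$, the norm $\|\supp\alpha x_\alpha\|_p$ is the infimum of $\|a\|_{2p}\sup_\alpha\|y_\alpha\|_\infty\|b\|_{2p}$ over all factorizations $x_\alpha=ay_\alpha b$. The following facts are in \cite[Section 2]{JX} or are immediate from the definition.

The norm is the supremum of the norms of the finite subfamilies, and it is at most $\sum_\alpha\|x_\alpha\|_p$. For a self-adjoint family it is the infimum of $\|a\|_p$ over all $a\ge0$ with $-a\le x_\alpha\le a$. For scalars $c_n$ and any map $n\mapsto\alpha(n)$,
\begin{equation}\label{eq:scalar}
 \big\|\supp nc_nx_{\alpha(n)}\big\|_p\le\sup_n|c_n|\,\big\|\supp\alpha x_\alpha\big\|_p .
\end{equation}
If $\frac1p=\frac{1-\vartheta}{p_0}+\frac\vartheta{p_1}$ with $0<\vartheta<1$, then
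\begin{equation}\label{eq:interp}
 \big\|\supp\alpha x_\alpha\big\|_p\le\big\|\supp\alpha x_\alpha\big\|_{p_0}^{1-\vartheta}\big\|\supp\alpha x_\alpha\big\|_{p_1}^{\vartheta}.
\end{equation}

A family with a real index converges b.a.u.\ to $0$ if, for each $\varepsilon>0$, there is a projection $f$ with $\tau(1-f)<\varepsilon$ and $\|fx_\alpha f\|_\infty\to0$. This holds whenever
\begin{equation}\label{eq:tail}
 \lim_{R\to\infty}\big\|\supp{\alpha\ge R}x_\alpha\big\|_p=0
\end{equation}
for some $p<\infty$. To see this, choose majorants $a_k$ of the real and imaginary parts of suitable tails with $\|a_k\|_p\le4^{-k}$, and take $f=\bigwedge_{k\ge k_0}1_{[0,2^{-k}]}(a_k)$.

\subsection{Dunford--Schwartz operators}
A Dunford--Schwartz operator $T$ acts as a positive contraction on every $L_p$ \cite[Lemma 1.1]{JX}. By duality, its $L_2$-adjoint $T^*$ is contractive on $L_1\cap\M$ for both norms. Duality also shows that every positive map on $L_1\cap\M$ which is contractive for both norms extends to a Dunford--Schwartz operator.

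\begin{lemma}\label{lem:dom}
Let $1<p<\infty$ and $K_j=\sum_{m\ge0}k_j(m)T^m$. Suppose that $|k_j|\le\psi_j$, where $\psi_j$ is nonincreasing and $\sum_m\psi_j(m)\le1$. Then $\|\supp jK_jy_j\|_p\le C\|\supp jy_j\|_p$.
\end{lemma}
\begin{proof}
We may assume that $k_j$ is real and $-a\le y_j\le a$. By the maximal ergodic theorem \cite[Theorem 4.1]{JX}, the Ces\`aro means of $a$ have a majorant $b$ with $\|b\|_p\le C\|a\|_p$. Summation by parts gives $\pm K_jy_j\le\sum_m\psi_j(m)T^ma\le b$.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $(S_\alpha)$ be Dunford--Schwartz operators and $1<p_0<p<\infty$. Suppose that $\|\supp\alpha S_\alpha f\|_{p_0}\le C\tau(f)^{1/p_0}$ for all projections $f$ of finite trace. Then $\|\supp\alpha S_\alpha x\|_p\le C\|x\|_p$ for all $x\in L_p$.
\end{lemma}
\begin{proof}
Let $p_0<p_1<p$, $x\in L_{p_1}^+$ and $t>0$. Put $f_k=1_{(2^kt,\infty)}(x)$, so that $x1_{(t,\infty)}(x)\le\sum_{k\ge0}2^{k+1}tf_k$. By hypothesis there is $b\ge0$ such that $S_\alpha x\le t+b$ for all $\alpha$ and
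\[
 \|b\|_{p_0}\le Ct\sum_{k\ge0}2^k\big(\|x\|_{p_1}/2^kt\big)^{p_1/p_0}\le Ct\big(\|x\|_{p_1}/t\big)^{p_1/p_0}.
\]
The projection $f=1_{[0,t]}(b)$ satisfies $fS_\alpha(x)f\le2t$ and $\tau(1-f)\le C(\|x\|_{p_1}/t)^{p_1}$. Thus the family is of weak type $(p_1,p_1)$. It is also of type $(\infty,\infty)$, so the Marcinkiewicz theorem of Junge and Xu \cite[Theorem 3.1]{JX} gives type $(p,p)$.
\end{proof}

For $K=\sum_{m\ge0}k(m)T^m$ with $k$ summable, put $\widehat K(\xi)=\sum_mk(m)e(m\xi)$. By Sz.-Nagy's theorem, $T$ has a unitary power dilation on a Hilbert space containing $L_2$. Let $\nu_x$ be the spectral measure of $x\in L_2$ for this unitary. Then $\int e(m\xi)\,d\nu_x=\ip{T^mx}x$ for $m\ge0$, and $\|Kx\|_2^2\le\int|\widehat K|^2d\nu_x$. If $|\widehat K|\le w$, then
\begin{equation}\label{eq:spec}
 |\ip{Kx}{x'}|\le\Big(\int w\,d\nu_x\Big)^{1/2}\Big(\int w\,d\nu_{x'}\Big)^{1/2}.
\end{equation}

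\subsection{The circle partition}
Fractions $a/q$ are always reduced and taken modulo $1$. For an integer $\Lambda\ge1$, the Farey dissection partitions $\R/\Z$ into arcs $I_\Lambda(a/q)$, $q\le\Lambda$. The arc $I_\Lambda(a/q)$ contains all points at distance less than $\frac1{2q\Lambda}$ from $a/q$, and lies within $\frac1{q\Lambda}$ of $a/q$. We use the Gauss sum bound
\begin{equation}\label{eq:gauss}
 \Big|\frac1q\sum_{m=0}^{q-1}e\Big(\frac{am^2+\ell m}q\Big)\Big|\le\sqrt{2/q}\qquad(\ell\in\Z).
\end{equation}
We also use the classical formula \cite{Gro}, valid for $d\ge5$,
\begin{equation}\label{eq:HL}
 r_d(n)=c_dn^{\frac d2-1}\big(\Sg(n)+o(1)\big),\qquad c_d=\frac{\pi^{d/2}}{\Gamma(d/2)},\qquad C^{-1}\le\Sg(n)\le C .
\end{equation}

\section{\textbf{A space of paths}}\label{sec:paths}

\subsection{Definition and a boundedness criterion}
Fix a finite interval $\J$ of nonnegative integers. No constant will depend on it. A \emph{path} is a sequence $y=(y_j)_{j\in\J}$, extended by zero to $\Z$. Let $X_0$ and $X_1$ be the spaces of paths in $L_1$ and in $\M$, with the norms
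\[
 V(y)=\sum_{j\in\Z}\|y_j-y_{j-1}\|_1,\qquad\|y\|_\infty=\max_j\|y_j\|_\infty .
\]
For $y\in X_0\cap X_1$ put $\rho(y)=(V(y)\|y\|_\infty)^{1/2}$. Note that $\|y_j\|_2\le\rho(y)$. We use the pairing
\[
 [y,z]=\sum_j\ip{y_j-y_{j-1}}{z_j}=\sum_j\ip{y_j}{z_j-z_{j+1}} .
\]
It is bounded both by $V(y)\|z\|_\infty$ and by $\|y\|_\infty V(z)$.

For $2<r<\infty$ let $Y_r=(X_0,X_1)_{1-1/r,1}$. Its norm is $\int_0^\infty t^{1/r-1}K(t,y)\frac{dt}t$, where $K$ is the $K$-functional of the couple. Put $\rho_r(y)=V(y)^{1/r}\|y\|_\infty^{1-1/r}$. By \cite[Chapter 3]{BL}, we have $\|y\|_{Y_r}\le C\rho_r(y)$, and each $y\in Y_r$ is a sum of paths $y^{(k)}\in X_0\cap X_1$ with $\sum_k\rho_r(y^{(k)})\le C\|y\|_{Y_r}$. So linear estimates on $Y_r$ need only be checked against $\rho_r$ on $X_0\cap X_1$.

\begin{lemma}\label{lem:Y}
{\rm(i)} $\|\supp jy_j\|_r\le C\|y\|_{Y_r}$.

{\rm(ii)} Let $A$ be bounded on $X_0$, and bounded on $X_1$ with norm at most $C_0$. If $|[Ay,z]|\le\delta\rho(y)\rho(z)$ for all $y,z\in X_0\cap X_1$, then $\|A\|_{Y_r\to Y_r}\le C\delta^{2/r}C_0^{1-2/r}$.
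\end{lemma}
\begin{proof}
(i) Writing $y$ as the sum of its increments gives $\|\supp jy_j\|_1\le V(y)$. Hence $\|\supp jy_j\|_r\le\rho_r(y)$ by \eqref{eq:interp}.

(ii) Let $y\in X_0\cap X_1$ and $t>0$. By the Hahn--Banach theorem there is a linear functional $\varphi$ on $X_0$ with $|\varphi|\le K(t,\cdot)$ and $\varphi(Ay)=K(t,Ay)$. Since
\[
 |\varphi(v)|\le V(v)\le2\sum_{j\in\J}\|v_j-v_{j-1}\|_1,
\]
we have $\varphi=[\,\cdot\,,z]$ for a path $z$ with $\|z\|_\infty\le2$. Since $|\varphi(v)|\le t\|v\|_\infty$ on $X_0\cap X_1$, we have $\sum_{j\in\J}\|z_j-z_{j+1}\|_1\le t$, and so $V(z)\le2t$. Therefore
\[
 K(t,Ay)\le\min\big(2\delta\rho(y)t^{1/2},\ C_0\|y\|_\infty t\big).
\]
Since $r>2$, integration gives $\|Ay\|_{Y_r}\le C\delta^{2/r}C_0^{1-2/r}\rho_r(y)$.
\end{proof}

\subsection{Ergodic averages}
Fix a Dunford--Schwartz operator $T$, an integer $q\ge1$ and $0<\varepsilon\le1$. For $j\in\Z$ put
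\[
 h_j=q2^{-j},\qquad\zeta=1-e(q\xi),\qquad\mu_j=\min\Big(\frac{|\zeta|}{h_j},\frac{h_j}{|\zeta|}\Big),\qquad w_j=\mu_j^\varepsilon+2^{-\varepsilon j}.
\]
These are functions of $\xi$, and $\mu_j=0$ where $\zeta=0$. The next lemma is a square function estimate in which the function varies with the scale.

\begin{lemma}\label{lem:sq}
For $y\in X_0\cap X_1$ we have $\sum_j\int w_j\,d\nu_{y_j}\le C\rho(y)^2$.
\end{lemma}
\begin{proof}
The terms $2^{-\varepsilon j}$ contribute at most $C\rho(y)^2$. For the others consider
\[
 H_j=\frac{h_j^2}{h_j^2+|\zeta|^2}=\frac{h_j^2}{h_j^2+2}\sum_{k\ge0}\Big(\frac{2\cos2\pi q\xi}{h_j^2+2}\Big)^k .
\]
This is the Fourier transform of a probability measure on $\Z$. Hence $\int H_j\,d\nu_x=\ip{S_jx}x$, where $S_j$ is a convex combination of powers of $T$ and of $T^*$. For each $l\in\Z$, summation by parts gives
\begin{align*}
 \sum_j\int(H_{j+l}-H_{j+l+1})\,d\nu_{y_j}
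 &=\sum_j\big(\ip{S_{j+l}y_j}{y_j}-\ip{S_{j+l}y_{j-1}}{y_{j-1}}\big)\\
 &\le2V(y)\|y\|_\infty .
\end{align*}
With $u=|\zeta|^2/h_j^2$ we have $H_j-H_{j+1}=\frac{3u}{(1+u)(1+4u)}\ge\frac3{10}\mu_j^2$. Thus $\sum_j\int\mu_{j+l}^2\,d\nu_{y_j}\le7\rho(y)^2$ for every $l$.

If $\zeta\ne0$, choose $l$ with $\mu_{j+l}\ge\frac12$. Then $\mu_j\le2^{1-|l|}$. It follows that $\mu_j^\varepsilon\le8\sum_l2^{-\varepsilon|l|}\mu_{j+l}^2$, and the lemma is proved.
\end{proof}

We use the Abel means of $T^q$,
\[
 P_j=h_j(h_j+1-T^q)^{-1}=\sum_{k\ge0}h_j(1+h_j)^{-k-1}T^{qk}.
\]
They are Dunford--Schwartz operators. Since $\widehat P_j=h_j/(h_j+\zeta)$ and $\operatorname{Re}\zeta\ge0$,
\begin{equation}\label{eq:P}
 |\widehat P_j|\le\min(1,h_j/|\zeta|),\qquad|1-\widehat P_j|\le|\zeta|/h_j .
\end{equation}

\begin{lemma}\label{lem:diag}
Let $y,z\in X_0\cap X_1$.

{\rm(i)} Let $R_j$ be absolutely convergent power series in $T$ with $|\widehat R_j|\le\delta w_j$, and put $\mathcal Ry=(R_jy_j)_j$. Then $|[\mathcal Ry,z]|\le C\delta\rho(y)\rho(z)$.

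{\rm(ii)} Put $\mathcal Py=(P_jy_j)_j$. Then $|[\mathcal Py,z]|\le C\rho(y)\rho(z)$.
\end{lemma}
\begin{proof}
(i) Apply \eqref{eq:spec} to $\ip{R_jy_j}{z_j}$ and to $\ip{R_jy_j}{z_{j+1}}$, noting that $w_j\le2w_{j+1}$. Then use the Cauchy--Schwarz inequality and Lemma \ref{lem:sq}.

(ii) We have $|[\mathcal Py,z]|\le\|y\|_\infty V(z)$. We also have
\[
 [\mathcal Py,z]=\sum_j\ip{P_{j-1}(y_j-y_{j-1})}{z_j}+\sum_j\ip{(P_j-P_{j-1})y_j}{z_j}.
\]
The first sum is at most $V(y)\|z\|_\infty$. By \eqref{eq:P}, $|\widehat P_j-\widehat P_{j-1}|\le3\mu_j$, so the second is at most $C\rho(y)\rho(z)$, as in (i). Finally, one of the numbers $\|y\|_\infty V(z)$ and $V(y)\|z\|_\infty$ is at most their geometric mean, which is $\rho(y)\rho(z)$.
\end{proof}

\subsection{Gauss sums}
Fix a fraction $a/q$, put $\phi(m)=e(am^2/q)$, and define
\[
 B=\E_k\E_l\,\phi(k+l)T^{k+l}.
\]
Here $\E_k$ and $\E_l$ denote averages over $\{0,\dots,q-1\}$. Up to a permutation of its rows, the matrix $b=(q^{-1}\phi(k+l))_{k,l}$ is circulant. By \eqref{eq:gauss} its operator norm is at most $\sqrt{2/q}$. In particular $|\widehat B|\le\sqrt{2/q}$. We let $B$ act on paths term by term.

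\begin{lemma}\label{lem:gauss}
For $y,z\in X_0\cap X_1$ we have $|[By,z]|\le Cq^{-1/4}\rho(y)\rho(z)$. If $\M$ is commutative, then $|[By,z]|\le Cq^{-1/2}\log(2q)\rho(y)\rho(z)$.
\end{lemma}
\begin{proof}
Put $\delta=\sqrt{2/q}$, $y^k=T^ky$ and $z^l=T^{*l}z$. Then
\[
 [By,z]=\E_k\E_l\,\phi(k+l)[y^k,z^l].
\]
By homogeneity it suffices to bound this in terms of $(V(y)V(z))^{1/2}$ when $\|y\|_\infty,\|z\|_\infty\le1$. The paths $y^k$ and $z^l$ are then bounded by $1$, with $V(y^k)\le V(y)$ and $V(z^l)\le V(z)$. We write $\Delta y_j=y_j-y_{j-1}$.

\emph{The general case.} We split $\phi$ and $y$ into real and imaginary parts. So we may assume that $\phi$ is real with $|\phi|\le1$ and $\|b\|\le\delta$, and that all $y_j^k$ are self-adjoint. Put $u^l=\E_k\phi(k+l)y^k$. Since $b^*b\le\delta^2$, we have the operator inequality
\[
 \E_l(u_j^l)^2\le\delta^2\,\E_k(y_j^k)^2\le\delta^2 .
\]
For $R>0$ let $\alpha_j^l=(1+iu_j^l/R)^{-1}$ and $v_j^l=u_j^l\alpha_j^l$. Then $\|v^l\|_\infty\le R$, and so $|[v^l,z^l]|\le RV(z)$. The resolvent identity gives $\Delta v_j^l=\alpha_j^l(\Delta u_j^l)\alpha_{j-1}^l$. Therefore
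\[
 [u^l-v^l,z^l]=\sum_j\tau(\Delta u_j^l\,\eta_j^l),\qquad
 \eta_j^l=(1-\alpha_{j-1}^l)(z_j^l)^*+\alpha_{j-1}^l(z_j^l)^*(1-\alpha_j^l).
\]
The operators $\alpha_j^l$ are normal contractions, and $|1-\alpha_j^l|^2\le(u_j^l)^2/R^2$. The operator Cauchy--Schwarz inequality thus gives $\|\E_l\phi(k+l)\eta_j^l\|_\infty\le2\delta/R$ for all $j$ and $k$. Consequently
\[
 \big|\E_l[u^l-v^l,z^l]\big|=\Big|\E_k\sum_j\tau\big(\Delta y_j^k\;\E_l\phi(k+l)\eta_j^l\big)\Big|\le\frac{2\delta}RV(y).
\]
Altogether $|[By,z]|\le RV(z)+2\delta V(y)/R$. Now take $R=(\delta V(y)/V(z))^{1/2}$.

\emph{The commutative case.} Write $\M=L_\infty(\Omega)$ and fix a point of $\Omega$. At this point $\mathbf y_j=(y_j^k)_k$ and $\mathbf z_j=(z_j^l)_l$ are vectors in $\mathbb C^q$. We equip this space with the normalized norms $|\cdot|_p$. Put $v=\sum_j|\Delta\mathbf y_j|_1$ and $v'=\sum_j|\Delta\mathbf z_j|_1$. Their integrals over $\Omega$ are at most $V(y)$ and $V(z)$. So it suffices to prove that
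\begin{equation}\label{eq:point}
 \Big|\sum_j\ip{b\,\Delta\mathbf y_j}{\mathbf z_j}\Big|\le C\delta\log(2q)\sqrt{vv'} .
\end{equation}
The left side is at most $\min(v,v')$, so we may assume that $q^{-1}\le v'/v\le q$.

Interpolate both paths linearly, giving the $j$-th step the duration $q(|\Delta\mathbf y_j|_1+|\Delta\mathbf z_j|_1)$. We obtain functions $\mathbf y(t)$ and $\mathbf z(t)$ on $\R$ that are $1$-Lipschitz for $|\cdot|_\infty$. They are supported in an interval of length $L=q(v+v')\le2q^2\min(v,v')$. For $h>0$,
\[
 \int|\mathbf y(t+h)-\mathbf y(t)|_1\,dt\le hv,\qquad|\mathbf y(t+h)-\mathbf y(t)|_\infty\le\min(h,2).
\]
Hence $\int|\mathbf y(t+h)-\mathbf y(t)|_2^2\,dt\le\min(h^2v,2hv,4L)$. By Plancherel's theorem,
\[
 \int|\xi|\,|\widehat{\mathbf y}(\xi)|_2^2\,d\xi=C\int_0^\infty\!\!\int|\mathbf y(t+h)-\mathbf y(t)|_2^2\,dt\,\frac{dh}{h^2}\le Cv\log(2q).
\]
The same holds for $\mathbf z$ and $v'$. Another application of Plancherel's theorem bounds $\int\ip{b\,\mathbf y'(t)}{\mathbf z(t)}\,dt$ by the right side of \eqref{eq:point}. This integral differs from the sum in \eqref{eq:point} by $\frac12\sum_j\ip{b\,\Delta\mathbf y_j}{\Delta\mathbf z_j}$. The difference is at most $\delta\sqrt{vv'}$, because $|\Delta\mathbf y_j|_2^2\le2|\Delta\mathbf y_j|_1$ and likewise for $\mathbf z$.
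\end{proof}

\section{\textbf{Maximal estimates for the theta operators}}\label{sec:theta}
Fix a fraction $a/q$ and $s\in\R$, and put
\[
 Q=q(1+|s|),\qquad\omega_s(u)=e^{-2\pi(1-is)u^2},\qquad\kappa(s)=\int_\R\omega_s=\big(2(1-is)\big)^{-1/2}.
\]
Thus $|\kappa(s)|\le(1+|s|)^{-1/2}$. For $j\ge0$ define
\[
 \Theta_j(T)=\Theta_j^{a/q,s}(T)=2^{-j}\sum_{m\in\Z}\phi(m)\,\omega_s(2^{-j}m)\,T^{|m|}.
\]
Lemma \ref{lem:dom} applies to these operators, uniformly in $a/q$ and $s$. We call $j$ \emph{admissible} if $2^j\ge\max(q,q|s|)$. With the notation of Section \ref{sec:paths}, write
\begin{equation}\label{eq:split}
 \Theta_j(T)=\kappa(s)BP_j+R_j .
\end{equation}

\begin{lemma}\label{lem:symbol}
For admissible $j$,
\begin{equation}\label{eq:R}
 |\widehat R_j|\le CQ^{-1/2}\log^{1/2}(2Q)\qquad\text{and}\qquad|\widehat R_j|\le CQ(\mu_j+2^{-j}).
\end{equation}
Consequently $|\widehat R_j|\le CQ^{-1/2+2\varepsilon}w_j$.
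\end{lemma}
\begin{proof}
Put $\Lambda=2^j$ and $t=a/q+s\Lambda^{-2}$, and note that $Q\le2\Lambda$. Let $I$ be an interval of integers of diameter at most $\Lambda/4$. Weyl differencing gives
\[
 \Big|\sum_{m\in I}e(tm^2+\xi m)\Big|^2\le C\sum_{|h|\le\Lambda/4}\min\big(\Lambda,\|2th\|^{-1}\big),
\]
where $\|\cdot\|$ is the distance to $\Z$. If $q\nmid2h$, then $\|2th\|\ge\frac12\|2ah/q\|$, so these $h$ contribute $O(\Lambda\log2q)$. If $2h=kq$, then $\|2th\|=|ks|q\Lambda^{-2}$ and $|k|\le\Lambda/q$, so these $h$ contribute $O(\Lambda^2Q^{-1}\log2Q)$. The sum over $I$ is therefore $O(\Lambda Q^{-1/2}\log^{1/2}2Q)$. Partial summation against $e^{-2\pi m^2/\Lambda^2}$ gives the first bound in \eqref{eq:R} for $\widehat\Theta_j$. It then holds for $\widehat R_j$, since $|\kappa\widehat B\widehat P_j|\le CQ^{-1/2}$.

For the second bound we use that $\omega_s$ has total variation $O(1+|s|)$. Suppose first that $|\zeta|\ge h_j$. As $\phi$ is $q$-periodic, the partial sums of $\phi(m)e(m\xi)$ are $O(q/|\zeta|)$. Partial summation gives $|\widehat\Theta_j|\le C(1+|s|)\mu_j+2^{-j}$. Moreover $|\widehat P_j|\le\mu_j$ by \eqref{eq:P}.

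Now suppose that $|\zeta|<h_j$. Then $|\xi-\ell/q|\le|\zeta|/q=\mu_j/\Lambda$ for some $\ell\in\Z$. The derivatives of $\widehat\Theta_j$ and $\widehat B$ are $O(\Lambda)$, and $|1-\widehat P_j|\le\mu_j$. Hence
\[
 \widehat R_j(\xi)=\widehat\Theta_j(\ell/q)-\kappa(s)\widehat B(\ell/q)+O(\mu_j).
\]
The sequence $\phi(m)e(m\ell/q)$ is $q$-periodic with mean $\widehat B(\ell/q)$. Partial summation, followed by comparison of the Riemann sum of $\omega_s$ with its integral, gives $\widehat\Theta_j(\ell/q)=\kappa(s)\widehat B(\ell/q)+O(Q/\Lambda)$. This proves \eqref{eq:R}. The last assertion follows by taking the geometric mean of the two bounds with weights $1-\varepsilon$ and $\varepsilon$.
\end{proof}

Write $\Pi_j=\Pi_j^{a/q,s}=\Theta_j(T_1)\cdots\Theta_j(T_d)$. Let $\beta=\frac d2$ if $\M$ is commutative or the $T_i$ commute, and let $\beta=\frac{d+1}4$ otherwise. In each case of Theorem \ref{thm:max} we have $\beta>2$, and it suffices to treat $p>\beta'=\beta/(\beta-1)$.

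\begin{proposition}\label{prop:key}
Let $1<p\le2$ and $\varepsilon>0$. For every projection $f$ of finite trace,
\[
 \big\|\supp{j\ \mathrm{admissible}}\Pi_jf\big\|_p\le CQ^{-2\beta/p'+\varepsilon}\,\tau(f)^{1/p}.
\]
If $q=1$, this holds with $\beta=\frac d2$ for all $\M$ and all $T_i$.
\end{proposition}
\begin{proof}
We may restrict $j$ to a finite interval $\J$ of admissible indices. Fix $r>2$ and a small $\varepsilon>0$. By \eqref{eq:split}, the map $y\mapsto(\Theta_j(T_i)y_j)_j$ on paths equals $\kappa\mathcal P_iB_i+\mathcal R_i$, with the obvious notation. The maps $\mathcal P_i$, $B_i$ and $\mathcal R_i$ are bounded on $X_0$, and have norm $O(1)$ on $X_1$. Lemmas \ref{lem:Y}, \ref{lem:diag}, \ref{lem:gauss} and \ref{lem:symbol} give the following bounds on $Y_r$:
\[
 \|\mathcal P_i\|\le C,\qquad\|\mathcal R_i\|\le CQ^{(-1+4\varepsilon)/r},\qquad\|B_i\|\le Cq^{-1/(2r)} .
\]
If $\M$ is commutative or $q=1$, the last one improves to $\|B_i\|\le Cq^{(-1+4\varepsilon)/r}$.

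On constant paths $B_i$ always has the full gain. Indeed, denote by $L_{r,1}$ the space $Y_r$ for a one-point interval. Elements of $L_{r,1}$ define constant paths in $Y_r$ with no larger norm, and $\|f\|_{L_{r,1}}\le C\tau(f)^{1/r}$. For a one-point interval $[y,z]=\ip yz$. Since $|\widehat B_i|\le\sqrt{2/q}$, Lemma \ref{lem:Y}(ii) shows that $B_i$ has norm at most $Cq^{-1/r}$ on $L_{r,1}$.

Now apply the $d$ factors to the constant path $f$. If $\M$ is commutative or $q=1$, each factor has norm at most $CQ^{(-1+4\varepsilon)/r}$. If the $T_i$ commute, we expand the product and move all the $B_i$ next to $f$, which gives the same total bound. In general, $B_d$ acts on a constant path, and each of the other $d-1$ factors has norm at most $CQ^{(-1/2+4\varepsilon)/r}$. In all cases Lemma \ref{lem:Y}(i) yields
\[
 \big\|\supp{j\in\J}\Pi_jf\big\|_r\le CQ^{(-2\beta+4d\varepsilon)/r}\tau(f)^{1/r}.
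\]
For $1<p_0<p$, iterating Lemma \ref{lem:dom} gives $\|\supp j\Pi_jf\|_{p_0}\le C\tau(f)^{1/p_0}$. We interpolate by \eqref{eq:interp}. As $p_0\to1$ and $r\to2$, the interpolation parameter tends to $2/p'$. The proposition follows after renaming $\varepsilon$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:max}}}\label{sec:proofmax}
Given $n\ge1$, choose $j=j(n)$ such that $\Lambda=2^j$ satisfies $\Lambda^2\le n<4\Lambda^2$. Orthogonality gives
\[
 r_d(n)M_n^T=e^{2\pi n/\Lambda^2}\int_0^1e(-nt)\prod_{i=1}^d\Big(\sum_{m\in\Z}e^{-2\pi m^2/\Lambda^2}e(tm^2)T_i^{|m|}\Big)dt,
\]
with the factors in increasing order of $i$. On the arc $I_\Lambda(a/q)$ we substitute $t=a/q+s\Lambda^{-2}$. Let $\chi_j(a/q,\cdot)$ be the indicator function of the resulting interval of $s$, and put $\chi_j(a/q,\cdot)=0$ if $q>\Lambda$. Then
\begin{equation}\label{eq:circle}
 M_n^T=\sum_{a/q}\int_\R c_n(a/q,s)\,\chi_j(a/q,s)\,\Pi_j^{a/q,s}\,ds,
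\end{equation}
where
\[
 c_n(a/q,s)=\frac{\Lambda^{d-2}e^{2\pi n/\Lambda^2}}{r_d(n)}\,e\Big(-\frac{na}q-\frac{ns}{\Lambda^2}\Big).
\]
By \eqref{eq:HL}, $|c_n|\le C$. Moreover $\chi_j(a/q,s)=0$ unless $j$ is admissible.

Let $\beta'<p\le2$, and choose $\varepsilon>0$ with $\gamma:=2\beta/p'-\varepsilon>2$. For a projection $f$ of finite trace, Minkowski's inequality, \eqref{eq:scalar} and Proposition \ref{prop:key} give
\[
 \big\|\supp nM_n^Tf\big\|_p\le C\sum_{q\ge1}q^{1-\gamma}\int_\R(1+|s|)^{-\gamma}ds\;\tau(f)^{1/p}\le C\tau(f)^{1/p}.
\]
Each $M_n^T$ is a Dunford--Schwartz operator. So Lemma \ref{lem:proj} gives the maximal inequality for all $\beta'<p<\infty$. The case $p=\infty$ is trivial. \qed

\section{\textbf{Pointwise convergence}}\label{sec:conv}
Let $F_{i,q}$ be the mean ergodic projection of $T_i^q$ on $L_2$. Splitting $m$ into residue classes shows that
\begin{equation}\label{eq:G}
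 G_i(a/q)=\frac1q\sum_{k=0}^{q-1}\phi(k)T_i^kF_{i,q}=B_iF_{i,q}.
\end{equation}
This proves the bound $\|G_i(a/q)\|\le\sqrt{2/q}$ stated in the introduction.

\begin{lemma}\label{lem:limit}
Fix $a/q$ and $s$. For every $x\in L_2$,
\[
 \lim_{J\to\infty}\Big\|\supp{j\ge J}\big(\Pi_j-\kappa(s)^dG_1(a/q)\cdots G_d(a/q)\big)x\Big\|_2=0 .
\]
\end{lemma}
\begin{proof}
Put $W_i=\kappa(s)G_i(a/q)$. The difference in the lemma equals
\[
 \sum_{i=1}^d\Theta_j(T_1)\cdots\Theta_j(T_{i-1})\big(\Theta_j(T_i)-W_i\big)W_{i+1}\cdots W_d .
\]
By Lemma \ref{lem:dom}, it suffices to prove that $\|\supp{j\ge J}(\Theta_j(T_i)-W_i)x\|_2\to0$, and only for $x$ in a set with dense linear span. We show that $\|(\Theta_j(T_i)-W_i)x\|_2=O(2^{-j})$ in two cases.

If $T_i^qx=x$, then $\kappa B_iP_jx=W_ix$ and $\nu_x$ is carried by $\{\zeta=0\}$. The second bound in \eqref{eq:R} gives $\|R_jx\|_2=O(2^{-j})$. If $x=(1-T_i^q)x'$, then $W_ix=0$, and $\widehat\Theta_j\zeta=O(2^{-j})$ by \eqref{eq:P} and \eqref{eq:R}. By the mean ergodic theorem these vectors span a dense subspace.
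\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Step 1. Let $f$ be a projection of finite trace. We have $\kappa(s)^d=c_d\int_0^\infty v^{d/2-1}e^{-2\pi v}e(sv)\,dv$, so Fourier inversion gives
\begin{equation}\label{eq:inv}
 \int_\R e(-sv)\kappa(s)^d\,ds=c_dv^{\frac d2-1}e^{-2\pi v}\qquad(v>0).
\end{equation}
Combining this with \eqref{eq:circle}, we obtain
\begin{multline*}
 M_n^Tf-\frac{c_dn^{d/2-1}}{r_d(n)}\Sg^T(n)f\\
 =\sum_{a/q}\int_\R c_n(a/q,s)\big(\chi_j\Pi_j-\kappa(s)^dG_1(a/q)\cdots G_d(a/q)\big)f\,ds .
\end{multline*}
Consider the maximal $L_2$ norm of the integrand over $n\ge4^J$. By \eqref{eq:scalar}, \eqref{eq:G} and Proposition \ref{prop:key}, it is at most $CQ^{-\beta+\varepsilon}\tau(f)^{1/2}$. This bound is summable in $a/q$ and integrable in $s$, since $\beta>2$. For fixed $a/q$ and $s$ we have $\chi_j=1$ for large $j$, so the norm tends to $0$ as $J\to\infty$ by Lemma \ref{lem:limit}. We may thus apply dominated convergence.

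Next, $c_dn^{d/2-1}/r_d(n)-1/\Sg(n)\to0$ by \eqref{eq:HL}, and $\|\supp n\Sg^T(n)f\|_2<\infty$ by absolute convergence. Hence
\begin{equation}\label{eq:L2tail}
 \lim_{N\to\infty}\big\|\supp{n\ge N}(M_n^T-E_n)f\big\|_2=0 .
\end{equation}

Step 2. Absolute convergence of the singular series shows that $E_{n+k!}\to E_n$ in operator norm as $k\to\infty$. By \eqref{eq:L2tail} and density,
\begin{equation}\label{eq:E}
 E_nx=\lim_{k\to\infty}M_{n+k!}^Tx\qquad\text{in }L_2
\end{equation}
for every $x\in L_2$. So $E_n$ is positive and contractive for the $L_1$ and $L_\infty$ norms, and it extends to a Dunford--Schwartz operator. For $x\in L_1\cap\M$, H\"older's inequality shows that \eqref{eq:E} holds in every $L_p$, $1<p<\infty$. Considering finitely many $n$ at a time, we see that $(E_n)$ inherits the maximal inequality of Theorem \ref{thm:max}.

Step 3. Let $\beta'<p<\infty$. Interpolate by \eqref{eq:interp} between \eqref{eq:L2tail} and the maximal inequalities at an exponent $p_1>\beta'$ such that $p$ lies between $2$ and $p_1$, $p\ne p_1$. This gives \eqref{eq:L2tail} in $L_p$. Projections of finite trace span a dense subspace of $L_p$. The maximal inequalities in $L_p$ therefore extend this limit to all $x\in L_p$, and \eqref{eq:tail} finishes the proof.
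\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conv}]
If \eqref{eq:crit} holds, then $E_n=F_1\cdots F_d$ for all $n$, and Theorem \ref{thm:conv} applies. Conversely, suppose that $x\in L_1\cap\M$ and $M_n^Tx\to x_\infty$ b.a.u. Then the convergence also holds in measure, so \eqref{eq:E} gives $\Sg^T(n)x=\Sg(n)x_\infty$ for all $n$. Multiplying by $e(n\theta)$ and averaging over $n$, we get $G_1(\theta)\cdots G_d(\theta)x=g(\theta)^dx_\infty$. The case $\theta=0$ identifies $x_\infty$, and \eqref{eq:crit} follows.

If $T_i$ has no root of unity other than $1$ as an eigenvalue, then $F_{i,q}=F_i$, and $G_i(\theta)=g(\theta)F_i$ by \eqref{eq:G}. In the strongly ergodic case all the operators commute and $F_{1,q}\cdots F_{d,q}=\tau(\cdot)1$ for every $q$. So \eqref{eq:crit} again follows from \eqref{eq:G}.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:cont}}}\label{sec:cont}
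For $j\in\Z$ and $s\in\R$ put
\[
 \Theta_{i,j}^s=\int_\R\omega_s(u)T_i(2^j|u|)\,du,\qquad\Pi_j^s=\Theta_{1,j}^s\cdots\Theta_{d,j}^s .
\]
The operators $\Theta_{j+k}^{0/1,s}(T_i(2^{-k}))$ of Section \ref{sec:theta} are Riemann sums for $\Theta_{i,j}^s$. They converge to it strongly on $L_p$, $1<p<\infty$, as $k\to\infty$, and $j+k$ is admissible for large $k$. Taking finitely many $j$ at a time, we see that Lemma \ref{lem:dom} holds for $(\Theta_{i,j}^s)_j$. In the same way the case $q=1$ of Proposition \ref{prop:key} gives
\begin{equation}\label{eq:contkey}
 \big\|\supp{j\in\Z}\Pi_j^sf\big\|_p\le C(1+|s|)^{-d/p'+\varepsilon}\tau(f)^{1/p},\qquad1<p\le2,
\end{equation}
for projections $f$ of finite trace. For $\frac d{d-1}<p\le2$ and small $\varepsilon$, the right side is integrable in $s$.

In polar coordinates,
\[
 \Pi_j^sf=c_d\int_0^\infty v^{\frac d2-1}e^{-2\pi v}e(sv)\,N_{2^j\sqrt v}f\,dv .
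\]
The integrand, extended by zero, is continuous on $\R$. We apply Fourier inversion at $v=4^{-j}\lambda^2$, with $j$ chosen so that $1\le v<4$, and obtain
\begin{equation}\label{eq:contrep}
 N_\lambda f=c_d^{-1}v^{1-\frac d2}e^{2\pi v}\int_\R e(-sv)\,\Pi_j^sf\,ds .
\end{equation}
The maximal inequality follows from \eqref{eq:scalar}, \eqref{eq:contkey} and Lemma \ref{lem:proj}.

If $x$ is fixed by the semigroup $T_i$, then $\Theta_{i,j}^sx=\kappa(s)x$. If $x=(1-T_i(h))x'$, then $F_ix=0$, and $\|\Theta_{i,j}^sx\|_2=O(2^{-j})$ because $\omega_s$ has bounded variation. These vectors span a dense subspace of $L_2$. As in Lemma \ref{lem:limit}, we deduce that
\[
 \lim_{J\to\infty}\big\|\supp{j\ge J}\big(\Pi_j^s-\kappa(s)^dF_1\cdots F_d\big)f\big\|_2=0 .
\]
Dominated convergence in \eqref{eq:contrep}, together with \eqref{eq:inv}, shows that the family $(N_\lambda-F_1\cdots F_d)f$ satisfies \eqref{eq:tail} in $L_2$. Step 3 of the proof of Theorem \ref{thm:conv} extends this to every $x\in L_p$. \qed

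\section{\textbf{Dependence on the choice of basis}}\label{sec:ex}
Consider the form
\[
 \mathcal Q(m)=\sum_{i,k=1}^d\min(i,k)\,m_im_k=\sum_{l=1}^d(m_l+\dots+m_d)^2
\]
and the averages
\[
 A_nx=\frac1{r_d(n)}\sum_{\mathcal Q(m)=n}\gamma_1^{m_1}\cdots\gamma_d^{m_d}x .
\]
If the automorphisms $\gamma_i$ commute, $A_n$ is the spherical average for the family $\gamma_1,\gamma_2\gamma_1^{-1},\dots,\gamma_d\gamma_{d-1}^{-1}$. It therefore satisfies the maximal inequality for $d\ge5$ and $p>\frac d{d-2}$.

\begin{proposition}
For every $d\ge5$ there are trace-preserving automorphisms $\gamma_1,\dots,\gamma_d$ of $\ell_\infty(\Z^3)$ such that $\sup_n|A_n|$ is unbounded on $\ell_p(\Z^3)$ for all $1\le p\le2$.
\end{proposition}
\begin{proof}
Let $\gamma_ix=x\circ S_i$, where $S_i(u,w,v)=(u+i,\,w+1,\,v+2u+i)$. Then $S_i^m(u,w,v)=(u+im,\,w+m,\,v+2um+im^2)$ for $m\in\Z$. Hence
\[
 \gamma_1^{m_1}\cdots\gamma_d^{m_d}x(u,w,v)=x\Big(u+\sum_iim_i,\ w+\sum_im_i,\ v+2u\sum_im_i+\mathcal Q(m)\Big).
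\]
Let $x$ be the unit mass at the origin. Then $A_nx$ is nonnegative with sum $1$. It vanishes unless $|u|+|w|\le C\sqrt n$ and $2uw-v=n$. The supports of the functions $A_nx$ are thus disjoint, and the $n$-th one has $O(n)$ points. H\"older's inequality gives
\[
 \big\|\sup_nA_nx\big\|_p^p=\sum_{n\ge1}\|A_nx\|_p^p\ge C^{-1}\sum_{n\ge1}n^{1-p},
\]
and the last series diverges for $p\le2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.
\bibitem{Bou} J. Bourgain, Pointwise ergodic theorems for arithmetic sets, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 69 (1989), 5--45.
\bibitem{CHL} C. Chen, G. Hong and W. Li, Pointwise convergence of noncommutative discrete spherical ergodic averages, arXiv preprint, first version 2024.
\bibitem{Dun} N. Dunford, An individual ergodic theorem for non-commutative transformations, \emph{Acta Sci. Math. (Szeged)} 14 (1951), 1--4.
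\bibitem{Gro} E. Grosswald, \emph{Representations of integers as sums of squares}, Springer, 1985.
\bibitem{Hong} G. Hong, Non-commutative ergodic averages of balls and spheres over Euclidean spaces, \emph{Ergodic Theory Dynam. Systems} 40 (2020), 418--436.
\bibitem{HLRW} G. Hong, W. Li, \'E. Ricard and L. Wang, Noncommutative maximal inequalities for polynomial ergodic averages, arXiv:2610.06455.
\bibitem{HW} G. Hong and L. Wang, Pointwise convergence of noncommutative ergodic averages along the primes, arXiv:2608.30339.
\bibitem{Ion} A. D. Ionescu, An endpoint estimate for the discrete spherical maximal function, \emph{Proc. Amer. Math. Soc.} 132 (2004), 1411--1417.
\bibitem{Jon} R. L. Jones, Ergodic averages on spheres, \emph{J. Anal. Math.} 61 (1993), 29--45.
\bibitem{JX} M. Junge and Q. Xu, Noncommutative maximal ergodic theorems, \emph{J. Amer. Math. Soc.} 20 (2007), 385--439.
\bibitem{KLMP} D. Kosz, B. Langowski, M. Mirek and P. Plewa, Polynomial ergodic theorems in the spirit of Dunford and Zygmund, arXiv preprint, 2023.
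\bibitem{LL} X. Lai and S. Liu, Endpoint weak-type bounds for the discrete spherical maximal function, arXiv:2612.26937.
\bibitem{Mag} A. Magyar, Diophantine equations and ergodic theorems, \emph{Amer. J. Math.} 124 (2002), 921--953.
\bibitem{MSW} A. Magyar, E. M. Stein and S. Wainger, Discrete analogues in harmonic analysis: spherical averages, \emph{Ann. of Math.} 155 (2002), 189--208.
\bibitem{MSZ} M. Mirek, E. M. Stein and P. Zorin-Kranich, Jump inequalities via real interpolation, \emph{Math. Ann.} 376 (2020), 797--819.
\bibitem{PX} G. Pisier and Q. Xu, The strong $p$-variation of martingales and orthogonal series, \emph{Probab. Theory Related Fields} 77 (1988), 497--514.
\bibitem{Ste} E. M. Stein, Maximal functions. I. Spherical means, \emph{Proc. Nat. Acad. Sci. U.S.A.} 73 (1976), 2174--2175.
\bibitem{Zyg} A. Zygmund, An individual ergodic theorem for non-commutative transformations, \emph{Acta Sci. Math. (Szeged)} 14 (1951), 103--110.
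\end{thebibliography}
\end{document}
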